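\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}

\title{A sharp Hopf boundary point lemma for vector bundle sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The paper proves an optimal form of the Hopf boundary point lemma for a semilinear heat equation in a vector bundle. If a solution leaves a fiberwise convex set at time $t_*$, and a tangency condition holds, then its distance $u$ from the set has boundary maxima at which $\partial_\nu u>u/\sqrt{\pi(t-t_*)}$. The constant is the best possible on every manifold. The set need not be invariant under parallel translation, and the nonlinearity need not be Lipschitz. The conditions replacing these two hypotheses are shown to be sharp. As an application, we characterize the invariant convex sets of nonlinear Robin problems.
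\end{abstract}

\section{Introduction}

This paper deals with the way in which a solution of a reaction-diffusion equation in a vector bundle can escape from a convex set when the base manifold has a boundary. We begin with the history of the question.

Weinberger~\cite{W75} proved a maximum principle for parabolic systems with values in a convex set. Hamilton~\cite{H86} obtained such a principle for sections of a bundle over a closed manifold. It applies to a fiberwise convex set $W$ that is invariant under parallel translation and is preserved by the reaction term. Chow and Lu~\cite{CL04} allowed $W$ to depend on time. Strong maximum principles, which describe solutions touching $\partial W$ from the inside, can be found in~\cite{E10} and~\cite{SS12}.

For manifolds with boundary, Shen~\cite{Sh96} treated 2-tensors, and Pulemotov~\cite{P08} treated general bundles. Theorem~2.1 of~\cite{P08} says that, if a solution $f$ leaves $W$, then at some time its distance from $W$ is maximal at a boundary point where $\langle\lambda(f),\nabla_\nu f\rangle>0$. Here $\lambda(f)$ is the difference between $f$ and the nearest point of $W$. Huang~\cite{Hu08} extended the resulting invariance principle to the sets of Chow and Lu. Both papers require $W$ to be parallel and the reaction term to be locally Lipschitz. Both obtain only the sign of the normal derivative.

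Section~\ref{sec main} removes these two hypotheses and finds the size of the derivative. In the setting of~\cite{P08}, with a bounded drift, our theorem improves the conclusion to
\begin{align}\label{intro}
\langle\lambda(f),\nabla_\nu f\rangle>\frac{\|\lambda(f)\|^2}{\sqrt{\pi t}}.
\end{align}
There is no error term involving the curvature, the drift, or the reaction. The full statement allows two further positive terms on the right, each restricted by an integral condition. Three corollaries on invariant sets follow.

Section~\ref{sec sharp} proves converses. Both integral conditions are necessary on every manifold with nonempty boundary; in particular, the constant in~\eqref{intro} cannot be increased. For continuously varying $W$ and smooth coefficients, our condition on $W$ is necessary as well, even for the qualitative lemma. Section~\ref{sec systems} turns to systems in Euclidean domains and determines which moduli of continuity of the normal are admissible.

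Several ingredients have precedents. Tracking the maximal distance from $W$ is Hamilton's idea, and its one-sided continuity for moving sets appears in~\cite{CL04}. Evans~\cite{E10} treats the distance to $\partial W$ in the viscosity sense. In Euclidean space, viscosity criteria for the viability of moving sets were obtained by stochastic methods in~\cite{BQRR02} and, for nonlinear Neumann problems, in~\cite{MR07}. These are the closest predecessors of our invariance criterion. Osgood-type conditions like our first integral condition are known for scalar Abel integral equations~\cite{G81,M15} and the semilinear heat equation~\cite{LRS17}. The coefficient $1/\sqrt{\pi t}$ is the one that separates the Riemann--Liouville half-derivative from the censored half-derivative of~\cite{DTX21}; see also the Nagumo-type theorem in~\cite{D12}. Finally, the role of the Dini condition in the scalar Hopf lemma, and barriers of the kind used in Section~\ref{sec systems}, go back to Widman and to Kamynin and Khimchenko; see the survey~\cite{AN22}.

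\section{The sharp Hopf lemma for sections}\label{sec main}

Let $M$ be a smooth compact connected Riemannian manifold of dimension $n$, with interior $M^\circ$, boundary $\partial M$, and outward unit normal $\nu$. Let $V$ be a vector bundle over $M$ with a fiber metric $\langle\cdot,\cdot\rangle$ and a compatible connection $\nabla$. Fix $T>0$ and a bounded time-dependent vector field $\zeta$. On sections and on functions, put
\begin{align*}
L=\Delta+\nabla_\zeta,\qquad P=\partial_t-L.
\end{align*}
A section or function is \emph{regular} if it is continuous together with one time derivative and two space derivatives. Let $\phi(t,\cdot)$ be a fiber-preserving mapping of $V$. A \emph{solution} of
\begin{align}\label{eq}
Pf=\phi(t,f)
\end{align}
is a section that is continuous on $[0,T]\times M$, and is regular and satisfies~\eqref{eq} on $(0,T)\times M^\circ$.

Consider a closed set $W\subset[0,T]\times V$ whose fibers $W_{t,x}\subset V_x$ are nonempty and convex. For $v\in V_x$, let $\omega(v)$ be the point of $W_{t,x}$ nearest to $v$. Put $\lambda(v)=v-\omega(v)$ and $\dist_Wv=\|\lambda(v)\|$. The dependence on $t$ is usually suppressed. Since $W$ is closed, $\dist_W$ is lower semicontinuous on $[0,T]\times V$. We assume throughout that
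\begin{align}\label{usc}
\limsup_{(t',v')\to(t,v),\ t'\ge t}\dist_W(t',v')\le\dist_W(t,v).
\end{align}
Thus $W$ may expand abruptly but may not shrink abruptly. We call $W$ \emph{parallel} if each time slice is invariant under parallel translation. A unit vector $e\in V_x$ is \emph{supporting} at $\omega\in W_{t,x}$ if $\langle e,v-\omega\rangle\le0$ for all $v\in W_{t,x}$.

A \emph{backward neighborhood} of $(t,x)$ is a set $(t',t]\times U$, where $t'<t$ and $U$ is a neighborhood of $x$ in $M$. A \emph{test section} at $(t,x)$ is a regular section $\sigma$ on a backward neighborhood such that $\dist_W\sigma$ attains a positive maximum at $(t,x)$.

Given a solution $f$, write
\begin{align*}
u(t,x)=\dist_Wf(t,x),\qquad s(t)=\max_{x\in M}u(t,x).
\end{align*}
The function $s$ is lower semicontinuous and right-continuous. As in~\cite{P08}, we call $(t,x)$ a \emph{maximal distance pair} if $u(t,x)=s(t)>0$. For $x\in\partial M$, let $\gamma$ be the unit speed inward normal geodesic from $x$, and define
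\begin{align*}
\partial_\nu u(t,x)=\liminf_{q\to0+}\frac{u(t,x)-u(t,\gamma(q))}{q}.
\end{align*}

Finally, let $\rho$ and $g$ be continuous nondecreasing functions on $[0,\infty)$ vanishing at $0$. Let $\epsilon$ be a nonnegative nondecreasing function on $(0,\infty)$. Any of the three may be identically zero. The integral conditions are
\begin{align}
\int_0^1\frac{r\,dr}{r\rho(r)+g(r)^2}&=\infty,\label{osgood}\\
\int_0^1\frac{\epsilon(t)}{t}\,dt&<\infty.\label{dini}
\end{align}
For example, near $0$ one may take $\rho(r)=r|\log r|$, $g(r)=r|\log r|^{1/2}$, and $\epsilon(t)=|\log t|^{-2}$.

\begin{theorem}\label{main}
Assume~\eqref{osgood} and~\eqref{dini}. Let $f$ be a solution of~\eqref{eq}, and let the following requirements hold:
\begin{enumerate}
\item $f(0,x)\in W_{0,x}$ for all $x\in M$.
\item Every test section $\sigma$ at a point of $(0,T)\times M^\circ$ satisfies, at that point,
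\begin{align*}
\langle\lambda(\sigma),P\sigma-\phi(t,\omega(\sigma))\rangle\ge0.
\end{align*}
\item $\langle\lambda(f),\phi(t,f)-\phi(t,\omega(f))\rangle\le u\rho(u)$ at the points of $(0,T)\times M^\circ$ where $0<u\le1$.
\end{enumerate}
Suppose $f$ does not stay in $W$, and put $t_*=\inf\{t\,|\,s(t)>0\}$. Then there are maximal distance pairs $(t,x)\in(t_*,T)\times\partial M$, with $t$ arbitrarily close to $t_*$, at which
\begin{align}\label{hopf}
\partial_\nu u>\frac{1+\epsilon(t-t_*)}{\sqrt{\pi(t-t_*)}}\,u+g(u).
\end{align}
If $W$ is parallel and $\nabla_\nu f$ exists, the left-hand side may be replaced by $\langle\lambda(f),\nabla_\nu f\rangle/\|\lambda(f)\|$.
\end{theorem}

Remarks~\ref{rem support} and~\ref{rem CL} give explicit forms of requirement~2 and show that it holds under the hypotheses of~\cite{P08} and~\cite{Hu08}.

Four lemmas precede the proof. The hypotheses of the theorem are in force in all of them.

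\begin{lemma}\label{contact}
Let $K\subset M$ be compact, and let $w$ be continuous on $[a,b]\times K$. Suppose $u<w$ on $\{a\}\times K$ and $u\ge w$ somewhere. Then there is a first contact point: a point $(t,x)\in(a,b]\times K$ such that $u(t,x)=w(t,x)$, $u<w$ on $[a,t)\times K$, and $u\le w$ on $\{t\}\times K$.
\end{lemma}

\begin{proof}
Let $t$ be the infimum of the times at which $u\ge w$ somewhere in $K$. By~\eqref{usc} and compactness, $u(t,x)\ge w(t,x)$ for some $x\in K$. Hence $t>a$. Lower semicontinuity gives $u\le w$ at time $t$.
\end{proof}

The next lemma is the only place where requirements~2 and~3 are used.

\begin{lemma}\label{sub}
Let $w$ be a regular function with $u\le w$ on a backward neighborhood of $(t,x)\in(0,T)\times M^\circ$. If $u=w\in(0,1]$ at $(t,x)$, then $Pw\le\rho(u)$ at $(t,x)$.
\end{lemma}

\begin{proof}
Extend $\lambda(f(t,x))/u(t,x)$ to a smooth time-independent local unit section $e$ with $\nabla e=0$ at $x$. Then $\langle e,\Delta e\rangle=-\|\nabla e\|^2=0$ at $x$. Put
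\begin{align}\label{test}
\sigma=f+(2-w)e.
\end{align}
On a backward neighborhood where $w<2$, we have $\dist_W\sigma\le u+2-w\le2$. At $(t,x)$, we have $\sigma=\omega(f)+2e$. By convexity, $\omega(\sigma)=\omega(f)$ and $\lambda(\sigma)=2e$ there. So $\sigma$ is a test section, and at $(t,x)$
\begin{align*}
0\le\langle e,P\sigma-\phi(t,\omega(f))\rangle
=\langle e,\phi(t,f)-\phi(t,\omega(f))\rangle-Pw\le\rho(u)-Pw.
\end{align*}
\end{proof}

The geometry of the boundary enters only through the following statement.

\begin{lemma}\label{barriers}
There are $\delta_0,C>0$ and a nondecreasing function $\kappa$ with $\kappa(0+)=0$ and $\kappa(\delta_0)\le\frac12$ that have the following property. For every $x\in\partial M$ and $\delta\in(0,\delta_0]$, there are an open set $\Omega\subset M^\circ$, containing $\gamma(q)$ for small $q>0$, and nonnegative functions $y,J\in C^1(\bar\Omega)\cap C^2(\Omega)$ such that:
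\begin{enumerate}
\item[(a)] $y(x)=J(x)=0$, and at each point of $\bar\Omega\setminus\Omega$ either $y=0$ or $J\ge1$;
\item[(b)] $|\nabla y|\le1$, $Ly\ge0$, and $LJ\le0$ in $\Omega$;
\item[(c)] $-\partial_\nu y(x)\ge1-\kappa(\delta)$ and $-\partial_\nu J(x)\le C/\delta$.
\end{enumerate}
One may take $\kappa$ to be linear.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\partial M$. Choose $B>0$ and $\delta_0\le1/(4B)$ so that $d$ is smooth and $|Ld|\le B/2$ on $\{d\le\delta_0\}$. Set
\begin{align*}
\Omega=\{0<d<\delta\},\qquad y=\frac{d+Bd^2}{1+2B\delta},\qquad J=\frac{2(d-Bd^2)}{\delta}.
\end{align*}
Since $L(d\pm Bd^2)=(1\pm2Bd)Ld\pm2B|\nabla d|^2$, the assertions hold with $\kappa(\delta)=2B\delta$ and $C=2$.
\end{proof}

We now convert growth of $s$ into a bound on the normal derivative. For an absolutely continuous function $\beta$ that is smooth at positive times, its Riemann--Liouville half-derivative is
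\begin{align*}
D\beta(t)=\frac{\beta(0)}{\sqrt{\pi t}}+\int_0^t\frac{\beta'(q)\,dq}{\sqrt{\pi(t-q)}}.
\end{align*}
Equivalently,
\begin{align}\label{half}
\sqrt{\pi t}\,D\beta(t)=\beta(t)+\int_0^t\beta'(q)\left(\sqrt{\frac t{t-q}}-1\right)dq.
\end{align}

\begin{lemma}\label{flux}
Let $0\le a<b<T$ with $b-a\le\delta_0^4$. Suppose $s(b)=r\in(0,1]$ and $s\le r$ on $[a,b]$. Let $\beta$ be positive and continuous on $[0,b-a]$, and smooth with $\beta'>0$ on $(0,b-a]$. Assume
\begin{align}\label{room}
s(a)+\rho(r)(b-a)+\beta(b-a)\le r.
\end{align}
Then there is a maximal distance pair $(a+\tau,x)\in(a,b]\times\partial M$ at which $u=s(a)+\rho(r)\tau+\beta(\tau)$ and
\begin{align}\label{flux est}
\partial_\nu u\ge\bigl(1-\kappa(\tau^{1/4})\bigr)D\beta(\tau)-Cr\tau^{-1/4}.
\end{align}
\end{lemma}

\begin{proof}
Translate time so that $a=0$. By~\eqref{room} and Lemma~\ref{contact}, $u$ has a first contact point $(\tau,x)$ with
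\begin{align*}
w_0(t)=s(0)+\rho(r)t+\beta(t)
\end{align*}
on $[0,b]\times M$. It is a maximal distance pair. Since $Pw_0>\rho(r)\ge\rho(u)$ there, Lemma~\ref{sub} forces $x\in\partial M$.

For $t>0$ and $z\ge0$, put $E(t,z)=\erfc\bigl(z/(2\sqrt t)\bigr)$ and
\begin{align*}
Y(t,z)=\beta(0)E(t,z)+\int_0^t\beta'(q)E(t-q,z)\,dq.
\end{align*}
Then $Y_t=Y_{zz}$ and $Y(t,0)=\beta(t)$. Since $\beta$ is smooth for $t>0$, so is $Y$, up to $z=0$. The function $E$ is positive, decreasing and convex in $z$, and $E_z(t,0)=-1/\sqrt{\pi t}$. Hence
\begin{align*}
Y\ge0,\qquad Y_z\le0,\qquad Y_{zz}\ge0,\qquad Y_z(t,0)=-D\beta(t).
\end{align*}

Apply Lemma~\ref{barriers} at $x$ with $\delta=\tau^{1/4}$. On $(0,\tau]\times\bar\Omega$, define
\begin{align}\label{w}
w=s(0)+\rho(r)t+Y(t,y)+rJ.
\end{align}
By~(b),
\begin{align*}
Pw=\rho(r)+(1-|\nabla y|^2)Y_{zz}-Y_zLy-rLJ\ge\rho(r)
\end{align*}
in $\Omega$. By~(a), at each point of $\bar\Omega\setminus\Omega$ we have $w\ge w_0$ or $w\ge r$, and thus $w\ge u$.

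Fix $\eta>0$. By the right-continuity of $s$, the inequality $u<w+\eta(1+t)$ holds on $\bar\Omega$ for all small $t>0$. If it failed later in $(0,\tau]$, Lemma~\ref{contact} would give a first contact point. This point would lie in $\Omega$, and Lemma~\ref{sub} would yield $\rho(r)+\eta\le\rho(u)\le\rho(r)$, which is absurd. Letting $\eta\to0$, we obtain $u\le w$ on $(0,\tau]\times\bar\Omega$.

Equality holds at $(\tau,x)$. Therefore, at this point,
\begin{align*}
\partial_\nu u\ge\partial_\nu w=-D\beta(\tau)\,\partial_\nu y+r\,\partial_\nu J.
\end{align*}
Property~(c) gives~\eqref{flux est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Requirement~1 and lower semicontinuity give $s(t_*)=0$, so $t_*<T$. Translate time so that $t_*=0$. Without using the linearity of $\kappa$, we will find boundary maximal distance pairs, with $t>0$ arbitrarily small, at which
\begin{align}\label{goal}
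\partial_\nu u>\frac{1+\epsilon(t)-\kappa(t^{1/4})}{\sqrt{\pi t}}\,u+g(u).
\end{align}
When $\kappa$ is linear, the function $\epsilon(t)+\kappa(t^{1/4})$ satisfies~\eqref{dini}. Using it in place of $\epsilon$ then gives~\eqref{hopf}.

We first select a good scale. Put
\begin{align}\label{Q}
r_k=2^{-k},\qquad Q_k=\frac{\rho(r_k)}{r_k}+\frac{g(r_k)^2}{r_k^2}.
\end{align}
The integrand in~\eqref{osgood} has integral at most $2/Q_k$ over $[r_k,r_{k-1}]$ and at least $1/(4Q_k)$ over $[r_{k+1},r_k]$. Thus~\eqref{osgood} is equivalent to $\sum1/Q_k=\infty$. (If some $Q_k$ vanishes, so do all the later ones.)

For large $k$, let $b_k$ be the first time at which $s\ge r_k$. Lemma~\ref{contact} shows that $s(b_k)=r_k$. The sequence $b_k$ decreases strictly to $0$, so $\sum(b_k-b_{k+1})<\infty$. Consequently, $Q_k(b_k-b_{k+1})\to0$ along a subsequence. Take a large $k$ in this subsequence, and write
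\begin{align*}
r=r_k,\qquad b=b_k,\qquad \ell=b_k-b_{k+1},\qquad \eta=\sqrt{401\,Q_k\ell}.
\end{align*}
Both $b$ and $\eta$ are as small as we please. There are two cases.

\emph{Case 1: $b>401\ell$.} We have $\rho(r)\ell\le\eta^2r$ and $g(r)\sqrt\ell\le\eta r$. Apply Lemma~\ref{flux} with $a=b_{k+1}$ and $\beta(\tau)=\frac r4+\frac{r\tau}{8\ell}$. Since $s(a)=r/2$, condition~\eqref{room} holds once $\eta^2\le\frac18$. Also, $D\beta(\tau)\ge r/(4\sqrt{\pi\tau})$. For large $k$, the resulting pair therefore satisfies
\begin{align*}
\partial_\nu u\ge\frac r{5\sqrt{\pi\tau}}\ge\frac r{5\sqrt{\pi\ell}}.
\end{align*}
At this pair, $t>400\ell$, $u\le r$, and $\epsilon(t)\le1$ because $\epsilon(0+)=0$. So the right-hand side of~\eqref{goal} is at most
\begin{align*}
\frac r{10\sqrt{\pi\ell}}+\frac{\eta r}{\sqrt\ell}.
\end{align*}
Inequality~\eqref{goal} follows since $\eta$ is small.

\emph{Case 2: $b\le401\ell$.} Now $Q_kb\le\eta^2\le1$. Hence, for $0<t\le b$,
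\begin{align}\label{small}
\rho(r)t+\sqrt{\pi t}\,g(r)\le3\eta r\sqrt{t/b}.
\end{align}
Collect the terms to be absorbed into the positive increasing function
\begin{align*}
\theta(t)=\epsilon(t)+2Ct^{1/4}+3\eta\sqrt{t/b}.
\end{align*}
Averaging $\theta(zt)$ over $z\in(2,4)$ against a smooth compactly supported density, we obtain a smooth $\hat\theta$ with $\theta(2t)\le\hat\theta(t)\le\theta(4t)$. Put
\begin{align*}
\beta(t)=\frac r2+8r\int_0^t\frac{\hat\theta(q)}q\,dq.
\end{align*}
We have
\begin{align*}
\int_0^b\frac{\hat\theta(q)}q\,dq\le\int_0^{4b}\frac{\epsilon(q)+2Cq^{1/4}}q\,dq+12\eta,
\end{align*}
which is small by~\eqref{dini}. Since $\rho(r)b\le\eta^2r$, condition~\eqref{room} holds with $a=0$ for large $k$. Lemma~\ref{flux} gives a pair $(t,x)$ at which $u=\rho(r)t+\beta(t)\le r$.

By~\eqref{half},
\begin{align*}
\sqrt{\pi t}\,D\beta(t)-\beta(t)&\ge(\sqrt2-1)\bigl(\beta(t)-\beta(t/2)\bigr)\\
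&\ge8(\sqrt2-1)(\log2)\,r\theta(t)>2r\theta(t).
\end{align*}
Write $\kappa$ for $\kappa(t^{1/4})\le\frac12$. Then~\eqref{flux est} and~\eqref{small} give
\begin{align*}
\sqrt{\pi t}\,\partial_\nu u&>(1-\kappa)\beta(t)+r\theta(t)-2Crt^{1/4}\\
&\ge(1-\kappa)u-\rho(r)t+r\epsilon(t)+3\eta r\sqrt{t/b}\\
&\ge(1-\kappa+\epsilon(t))u+\sqrt{\pi t}\,g(u).
\end{align*}
This is~\eqref{goal}.

It remains to prove the last assertion. Let $W$ be parallel. Translate $\omega=\omega(f(t,x))$ and $e=\lambda(f(t,x))/u(t,x)$ parallelly along $\gamma$. Then $e$ remains supporting at $\omega$. Hence $u\ge\langle e,f-\omega\rangle$ along $\gamma$, with equality at $x$. It follows that $\partial_\nu u\le\langle e,\nabla_\nu f\rangle$.
\end{proof}

\begin{remark}\label{rem support}
Requirement~2 is a weak form of a differential inequality for the support function $h(t,e)=\sup_{v\in W_{t,x}}\langle e,v\rangle$, $e\in V_x$. Given $x\in M^\circ$ and a unit vector $e\in V_x$, extend $e$ to a section $\tilde e$ by parallel translation along the geodesics from $x$. Then $\nabla\tilde e$ and $\Delta\tilde e$ vanish at $x$. Put $h_e(t',x')=h(t',\tilde e(x'))$, and consider the condition
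\begin{align}\label{support}
Ph_e(t,x)\ge\langle e,\phi(t,\omega)\rangle\quad\text{whenever $e$ is supporting at $\omega\in W_{t,x}$}.
\end{align}
Let $\sigma$ be a test section at $(t,x)$, and let $e$ be the direction of $\lambda(\sigma(t,x))$. The function $\langle\tilde e,\sigma\rangle-h_e$ is at most $\dist_W\sigma$, with equality at $(t,x)$. So it is maximal there. If $h_e$ is regular, this gives $\langle e,P\sigma\rangle\ge Ph_e$, and~\eqref{support} implies requirement~2.

If $h$ is finite and smooth off the zero section, the converse is also true. Indeed, $\tilde e$ is then supporting at a unique point $\tilde\omega$, the fiber gradient of $h$ at $\tilde e$. The section $\sigma=\tilde\omega+\tilde e$ has $\dist_W\sigma=1$ and $\langle\tilde e,\sigma\rangle=h_e+1$. Requirement~2 for this section is~\eqref{support}.

If $W$ is parallel and independent of time, then $h_e$ is constant, however irregular the fibers are. Condition~\eqref{support} becomes $\langle e,\phi(t,\omega)\rangle\le0$, which is the hypothesis of~\cite{P08}. A locally Lipschitz $\phi$ meets requirement~3 with a linear $\rho$. Taking $g=\epsilon=0$, we obtain~\eqref{intro}.
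\end{remark}

\begin{remark}\label{rem CL}
Suppose, as in~\cite{CL04} and~\cite{Hu08}, that $W$ is closed and parallel, that $\phi$ is continuous and locally Lipschitz in $v$, and that the equation $\dot v=\phi(t,v)$ preserves $W$. Moving a point of $W$ along this equation and then translating it parallelly, we see that~\eqref{usc} holds.

To check requirement~2, let $\sigma$ be a test section at $(t,x)$. Since $h_e(t,\cdot)$ is constant, the preceding argument gives $\langle\lambda(\sigma),L\sigma\rangle\le0$. For $a<t$ close to $t$, solve $\dot v=\phi(\cdot,v)$ with $v(a)=\omega(\sigma(a,x))$. Then $\|\sigma-v\|$ is at least as large at time $t$ as at time $a$. So $\langle\sigma-v,\partial_t\sigma-\phi(\cdot,v)\rangle\ge0$ at an intermediate time. As $a\to t$, we have $v(a)\to\omega(\sigma(t,x))$, because $W$ is closed and the nearest point is unique. In the limit, $\langle\lambda(\sigma),\partial_t\sigma-\phi(t,\omega(\sigma))\rangle\ge0$. Requirement~2 follows.
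\end{remark}

\begin{remark}\label{rem time}
The Riemannian metric and the compatible connection may depend smoothly on $t\in[0,T]$. Lemma~\ref{sub} and the preceding remarks use them at a single time. Lemma~\ref{barriers} is needed only on a time interval of length $\delta^4$. Define $d$ by the metric at the end of this interval. Then $\bigl||\nabla d|-1\bigr|\le C'\delta$ throughout the interval, and it suffices to divide $y$ by $1+C'\delta$ and decrease $\delta_0$.
\end{remark}

\begin{remark}
The proof in~\cite{P08} uses no bound on $\zeta$, but~\eqref{intro} requires some restriction. On $M=[0,1]$, the function $f=t\exp(-x)$ solves~\eqref{eq} with $\phi=0$ and $\zeta=(1-1/t)\partial_x$. It leaves $(-\infty,0]$ at once, and $\partial_\nu f=f$ at its maximum.
\end{remark}

We now state three corollaries. In each, we assume~\eqref{osgood}, \eqref{dini}, and requirements~1--3. The first one includes the case $\partial M=\emptyset$.

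\begin{corollary}\label{cor Dir}
If $f$ lies in $W$ on $(0,T)\times\partial M$, then $f$ lies in $W$ everywhere.
\end{corollary}

The second corollary, together with Remarks~\ref{rem CL} and~\ref{rem time}, contains the theorem of~\cite{Hu08}. The boundary condition of that paper implies $\langle\lambda(f),\nabla_\nu f\rangle\le0$.

\begin{corollary}\label{cor par}
Let $W$ be parallel. If
\begin{align*}
\langle\lambda(f),\nabla_\nu f\rangle\le\frac{1+\epsilon(t)}{\sqrt{\pi t}}\,u^2+ug(u)
\end{align*}
on $(0,T)\times\partial M$, then $f$ lies in $W$ everywhere.
\end{corollary}

Both statements follow directly from the theorem. For the second, note that if $t_*>0$, then $(1+\epsilon(t))/\sqrt t\le1/\sqrt{t-t_*}$ for $t$ close to $t_*$.

The third corollary concerns a general $W$ and the Robin condition
\begin{align}\label{robin}
\nabla_\nu f=\psi(t,f),
\end{align}
where $\psi(t,\cdot)$ is a fiber-preserving mapping of $V|_{\partial M}$. The boundary analogue of requirement~2 is that every test section $\sigma$ at a point of $(0,T)\times\partial M$ satisfy, at that point,
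\begin{align}\label{bdry test}
\langle\lambda(\sigma),\nabla_\nu\sigma-\psi(t,\omega(\sigma))\rangle\ge0.
\end{align}

\begin{corollary}\label{cor Robin}
Let $f$ be regular on $(0,T)\times M$ and satisfy~\eqref{robin}. Assume~\eqref{bdry test}, and assume $\langle\lambda(f),\psi(t,f)-\psi(t,\omega(f))\rangle\le ug(u)$ at the boundary points where $0<u\le1$. Then $f$ lies in $W$ everywhere.
\end{corollary}

\begin{proof}
Otherwise, take a pair produced by the proof of the theorem. That proof bounds $\partial_\nu u$ from below through $\partial_\nu w$, where $w$ is given by~\eqref{w}. Thus $\partial_\nu w>g(u)$ at this pair. Since $\Omega$ is a collar, $w$ is regular and dominates $u$ on a backward neighborhood. So~\eqref{test} defines a test section, and~\eqref{bdry test} yields
\begin{align*}
0\le\langle e,\psi(t,f)-\psi(t,\omega(f))\rangle-\partial_\nu w\le g(u)-\partial_\nu w<0,
\end{align*}
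a contradiction.
\end{proof}

\section{Necessity of the assumptions}\label{sec sharp}

We first show that neither integral condition can be relaxed. Scalar equations suffice for this.

\begin{theorem}\label{thm sharp}
Let $M$ be as in Section~\ref{sec main} with $\partial M\ne\emptyset$. Let $V=M\times\mathbb R$, $W_{t,x}=(-\infty,0]$, and $\zeta=0$. Suppose~\eqref{osgood} or~\eqref{dini} fails. Then, for some $T>0$ and some continuous $\phi$, there is a solution $f$ that meets requirements~1--3, is smooth for $t>0$, is positive on $(0,T]\times\partial M$, and violates~\eqref{hopf} at every point of $(0,T)\times\partial M$. If~\eqref{dini} fails, one may take $\phi=0$.
\end{theorem}

A constant $\epsilon>0$ violates~\eqref{dini}. Hence $1/\sqrt\pi$ cannot be replaced by a larger number in~\eqref{intro}, even for the heat equation.

\begin{proof}
Let $d$ be the distance to $\partial M$.

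\emph{Suppose~\eqref{dini} fails.} Let $U$ be the bounded solution of the heat equation with initial value $0$ and boundary value $1$. We claim that, for $0<t\le1$,
\begin{align}\label{U}
|1-U|\le\frac{C_1d}{\sqrt t},\qquad\left|\partial_\nu U-\frac1{\sqrt{\pi t}}\right|\le C_1.
\end{align}
Choose a smooth function $\alpha$, supported in a collar and equal to $1-\frac12d\Delta d$ near $\partial M$. With $E=E(t,d)$ as in the proof of Lemma~\ref{flux},
\begin{align*}
P(\alpha E)=-E_z\bigl(\alpha\Delta d+2\langle\nabla\alpha,\nabla d\rangle\bigr)-E\Delta\alpha.
\end{align*}
The bracket vanishes on $\partial M$, and $zE_z$ is bounded. So $P(\alpha E)$ is bounded. The function $U-\alpha E$ has zero initial and boundary values. Comparing it with multiples of the solution of $\Delta\xi=-1$, $\xi|_{\partial M}=0$, we find $U-\alpha E=O(d)$ uniformly in $t$. This proves~\eqref{U}.

By averaging, choose a smooth $\hat\epsilon$ with $\min\{\epsilon(t/2),1\}\le\hat\epsilon(t)\le\min\{\epsilon(t),1\}$. Put $A=60C_1\sqrt\pi$ and $\beta=\beta_1\beta_2$, where
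\begin{align*}
\beta_1(t)=\exp\left(-\frac14\int_t^1\frac{\hat\epsilon(q)}q\,dq\right),\qquad\beta_2(t)=\exp(-A\sqrt t).
\end{align*}
Then $\beta(0+)=0$. Fix $T\le1$ with $\beta_2(T)\ge\frac12$. For $t\le T$, we have $\beta\le2\beta(t)$ on $(0,t]$ and $\beta\ge\beta(t)/2$ on $[t/2,t]$. Moreover, $\int_0^t|\beta'|\le\frac32\beta_1(t)\le3\beta(t)$.

Substitute $\beta'(q)=\beta(q)\bigl(\frac{\hat\epsilon(q)}{4q}-\frac A{2\sqrt q}\bigr)$ in~\eqref{half}. To estimate the positive term, use
\begin{align*}
\int_0^1\bigl((1-z)^{-1/2}-1\bigr)\frac{dz}z=2\log2.
\end{align*}
Keep the negative term only on $[t/2,t]$. The result is
\begin{align*}
\sqrt{\pi t}\,D\beta(t)\le\beta(t)\left(1+\epsilon(t)-\frac{A\sqrt t}{20}\right).
\end{align*}
The function $f(t,x)=\int_0^tU(t-q,x)\beta'(q)\,dq$ solves the heat equation with initial value $0$ and boundary value $\beta$. By~\eqref{U} and dominated convergence,
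\begin{align*}
\partial_\nu f\le D\beta(t)+3C_1\beta(t)\le\frac{1+\epsilon(t)}{\sqrt{\pi t}}\,f
\end{align*}
on $(0,T]\times\partial M$, as required.

\emph{Suppose~\eqref{osgood} fails.} In the notation~\eqref{Q}, we have $\sum1/Q_k<\infty$. Monotonicity of $\rho$ and $g$ gives $Q_{k+1}\le4Q_k$. For a constant $A\ge1$ to be chosen, put
\begin{align*}
\ell_k=A/Q_k,\qquad t_k=\sum_{j\ge k}\ell_j,\qquad I_k=[t_{k+1},t_k].
\end{align*}
Then $\ell_k\le4\ell_{k+1}$. Take $k_0$ so large that $T=t_{k_0}\le1$.

For $k\ge k_0$, choose a smooth function $0\le\chi_k\le1$ supported in the product of the interior of $I_k$ and $\{d\le\sqrt{\ell_k}\}$. Let it equal $1$ when $t$ is in the middle third of $I_k$ and $d\le\sqrt{\ell_k}/2$. Put
\begin{align*}
F=\sum\rho(r_k)\chi_k,\qquad G=\sum g(r_k)\chi_k.
\end{align*}
With $p$ the Neumann heat kernel, define
\begin{align*}
f(t,x)=\int_0^t\left(\int_Mp(t-q,x,\cdot)F(q,\cdot)+\int_{\partial M}p(t-q,x,\cdot)G(q,\cdot)\right)dq.
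\end{align*}
For $t\le1$, the kernel $p(t,x,x')$ is bounded above and below by expressions $c_1t^{-n/2}\exp(-c_2\dist(x,x')^2/t)$ with positive constants depending only on $M$. (Apply the Gaussian bounds of~\cite{SC92} to the double of $M$.) Thus $0\le f\le C_2\sqrt t$. For $t>0$, the function $f$ is smooth, $Pf=F$, and $\partial_\nu f=G$.

Let $t\in I_k$ and $d(x)\le\sqrt{\ell_k}$. Write $\ell=\ell_{k+1}$ and $r=r_{k+1}$. In the formula for $f$, retain only the times $q$ in the middle third of $I_{k+1}$, and only the points within $\sqrt\ell/2$ of a boundary point nearest to $x$. There $\chi_{k+1}=1$, $\ell/3\le t-q\le5\ell$, and the distance to $x$ is at most $3\sqrt\ell$. Hence
\begin{align*}
f(t,x)\ge c\bigl(\rho(r)\ell+g(r)\sqrt\ell\bigr),
\end{align*}
where $c>0$ depends only on $M$. The numbers $X=\rho(r)\ell/r$ and $Z=g(r)\sqrt\ell/r$ satisfy $X+Z^2=A\ge1$. So $X+Z\ge\sqrt A$. Taking $A=\max\{1,4/c^2\}$, we obtain $f(t,x)\ge2r=r_k$.

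It follows that $F\le\rho(f)$ everywhere. It also follows that $f>0$ and $\partial_\nu f=G\le g(f)$ on $(0,T]\times\partial M$. Define
\begin{align*}
\phi(t,x,v)=\min\{F(t,x),\rho(\max\{v,0\})\}.
\end{align*}
This function is continuous and vanishes on $W$. The function $f$ solves~\eqref{eq}, meets requirements~1--3, and violates~\eqref{hopf}.
\end{proof}

We turn to the conditions on $W$.

\begin{theorem}\label{thm nec}
Suppose $\dist_W$ is continuous on $[0,T]\times V$, and $\zeta$, $\phi$, and $\psi$ are smooth.
\begin{enumerate}
\item[(i)] Requirement~2 holds if and only if every solution on a subinterval $[a,b]\subset[0,T]$ that starts in $W$ and leaves it has a maximal distance pair on the boundary.
\item[(ii)] Requirement~2 and condition~\eqref{bdry test} both hold if and only if every solution of~\eqref{eq} and~\eqref{robin} on a subinterval $[a,b]$ that is regular on $(a,b)\times M$ and starts in $W$ stays in $W$.
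\end{enumerate}
\end{theorem}

Thus, for this class of sets, the qualitative Hopf lemma already implies the sharp one.

We use a standard solvability fact. If $\phi$ and $\psi$ are smooth and compactly supported, then~\eqref{eq} has a solution on $[a,b]\times M$ for any continuous data on the parabolic boundary. It also has a solution satisfying~\eqref{robin}, regular on $(a,b]\times M$, for any continuous initial data. For smooth compatible data, this follows from the linear theory in~\cite[Chapter~VII]{LSU68} by a fixed point argument. Continuous data are handled by uniform approximation, the maximum principle for the squared norm of a difference of solutions, and local estimates.

\begin{proof}
Sufficiency follows from Theorem~\ref{main} and Corollary~\ref{cor Robin} with linear $\rho$ and $g$.

For necessity, let $\sigma$ be a test section at $(b,x_0)$ that violates requirement~2 or, in case~(ii), condition~\eqref{bdry test}. Using a cutoff, assume $\sigma$ is defined on all of $M$ for $t\le b$ close to $b$. The section $\omega(\sigma)$ is continuous, since $\dist_W$ is continuous and nearest points are unique.

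Cut $\phi$ and $\psi$ off outside $\{\|v\|\le\sup\|\omega(\sigma)\|+1\}$. For $a<b$ close to $b$, let $f_a$ solve~\eqref{eq} on $[a,b]\times M$ with initial value $\omega(\sigma)$. Impose the boundary condition $f_a=\omega(\sigma)$ in case~(i), and~\eqref{robin} in case~(ii). It suffices to show that, for $a$ close to $b$, the cutoff has no effect and $f_a(b,x_0)\notin W_{b,x_0}$.

We first prove that
\begin{align}\label{conv}
\sup_{[a,b]\times M}\|f_a-\omega(\sigma)\|\to0\qquad\text{as }a\to b.
\end{align}
Given $\eta\in(0,1)$, choose a smooth time-independent section $\sigma_0$ with $\|\sigma_0-\omega(\sigma)\|^2<\eta$ for $t$ close to $b$. Put $z_0=\|f_a-\sigma_0\|^2$. Wherever $z_0\le3$, we have $Pz_0\le C_1$ and, in case~(ii), $\partial_\nu z_0\le C_1$, with $C_1$ independent of $a$. Choose a smooth function $0\le\xi_0\le\eta$ with $\partial_\nu\xi_0>C_1$, and a constant $C_2>C_1+\sup|L\xi_0|$. If $C_2(b-a)\le\eta$, then $z_0$ can have no first contact with $\eta+\xi_0+C_2(t-a)$. Thus $z_0\le3\eta$. This proves~\eqref{conv}, and so the cutoff has no effect.

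Now put $R=\dist_W\sigma(b,x_0)$ and $z=\|\sigma-f_a\|^2$. Then
\begin{align*}
Pz\le2\langle\sigma-f_a,P\sigma-\phi(t,f_a)\rangle,
\end{align*}
and in case~(ii)
\begin{align*}
\partial_\nu z=2\langle\sigma-f_a,\nabla_\nu\sigma-\psi(t,f_a)\rangle.
\end{align*}
By~\eqref{conv} and the choice of $\sigma$, there are a compact neighborhood $K$ of $x_0$ and constants $c,C_3>0$ such that the following holds on $[a,b]\times K$ for all $a$ close to $b$. If $x_0\in M^\circ$, then $K\subset M^\circ$ and $Pz\le-2c$. If $x_0\in\partial M$, then $Pz\le C_3$ and $\partial_\nu z\le-2c$. In both cases, $z\le R^2$ at time $a$, and $\sup z\le R^2+o(1)$ as $a\to b$.

In the interior case, let $\xi$ be a small positive multiple of the squared distance to $x_0$. In the boundary case, let $\xi=|x'|^2+cd-Nd^2$, where $(x',d)$ are boundary normal coordinates centered at $x_0$ and $N$ is so large that $-L\xi(b,x_0)>C_3+c$. After shrinking $K$ independently of $a$, we have $\xi>0$ on $K\setminus\{x_0\}$ and
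\begin{align*}
P(\xi-ct)>Pz\ \text{ in }K\cap M^\circ,\qquad\partial_\nu\xi>\partial_\nu z\ \text{ on }K\cap\partial M.
\end{align*}
For $a$ close to $b$, the inequality
\begin{align*}
z\le R^2+\xi-c(t-a)
\end{align*}
holds at time $a$ and on the relative boundary of $K$ in $M$. By the scalar maximum principle, it holds on $[a,b]\times K$. Hence $\|\sigma-f_a\|<R$ at $(b,x_0)$, which means that $f_a(b,x_0)\notin W_{b,x_0}$.
\end{proof}

\section{Systems of parabolic equations}\label{sec systems}

In Euclidean space, we can also determine how smooth the boundary has to be. Let $\mu:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\mu(0)=0$. Assume $\mu$ is positive and $C^1$ on $(0,\infty)$. A bounded $C^1$ domain in $\mathbb R^n$ is \emph{of class $C^{1,\mu}$} if $|\nu(x)-\nu(x')|$ is bounded by a constant multiple of $\mu(|x-x'|)$.

Let $M$ be the closure of such a domain, and let $V=M\times\mathbb R^m$ carry the standard connection. Equation~\eqref{eq} becomes the system
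\begin{align*}
\frac{\partial f_i}{\partial t}=\Delta f_i+\sum_{j=1}^n\zeta_j(t,x)\frac{\partial f_i}{\partial x_j}+\phi_i(t,x,f),\qquad i=1,\ldots,m.
\end{align*}
All the definitions of Section~\ref{sec main} keep their meaning. In particular, solutions need only be continuous up to the boundary. This differs from Theorem~3.1 of~\cite{P08}, which gives the qualitative statement in $C^1$ domains for solutions that are $C^2$ up to the boundary.

\begin{theorem}
\begin{enumerate}
\item[(i)] If $\int_0^1\mu(r)r^{-1}dr<\infty$, then Theorem~\ref{main} holds on every domain of class $C^{1,\mu}$, with the numerator in~\eqref{hopf} replaced by
\begin{align*}
1+\epsilon(t-t_*)-C\int_0^{(t-t_*)^{1/4}}\frac{\mu(r)}r\,dr.
\end{align*}
Here $C$ depends only on the domain, $\mu$, and $\sup|\zeta|$. If moreover $\int_0^1\mu(r)|\log r|r^{-1}dr<\infty$, as for $C^{1,\alpha}$ domains, Theorem~\ref{main} holds unchanged.
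\item[(ii)] Suppose $\int_0^1\mu(r)r^{-1}dr=\infty$ and $n\ge2$. Then there are a domain of class $C^{1,\mu}$ and a solution of the scalar heat equation that starts in $(-\infty,0]$, leaves this set, and has zero normal derivative at every maximal distance pair.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemmas~\ref{contact} and~\ref{sub} use no boundary regularity. To obtain~\eqref{goal}, it therefore suffices to prove Lemma~\ref{barriers} with $\kappa(\delta)$ a multiple of $\int_0^\delta\mu(r)r^{-1}dr$. Under the logarithmic condition, $\kappa(t^{1/4})$ satisfies~\eqref{dini} by Fubini's theorem and can be absorbed in $\epsilon$.

Place the boundary point at the origin, with the inward normal along the $x_n$-axis. Put
\begin{align}\label{d}
d(x)=x_n-K\int_0^{|x|}\mu(r)\,dr,\qquad\Omega=\{|x|<\delta,\ d>0\}.
\end{align}
For a large $K$ and all small $\delta$, independently of the point, $\Omega\subset M^\circ$. In $\Omega$, we have $d\le|x|$ and $\bigl||\nabla d|-1\bigr|\le K\mu(\delta)\le\frac12$.

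Define $\Psi$ by $\Psi''(r)=\mu(r)/r$ and $\Psi(0)=\Psi'(0)=0$. By concavity, $\Psi''$ is nonincreasing, $\mu'\le\Psi''$, and $\mu\le\Psi'$. Hence $|Ld|\le B\Psi''(d)$ in $\Omega$ for a constant $B$. Put $N=8B$. Take $\delta$ so small that $N\Psi'(\delta)\le\frac14$ and $L|x|^2\le2n+1$ in $\Omega$. Set
\begin{align*}
y&=\frac{d+N\Psi(d)}{(1+K\mu(\delta))(1+N\Psi'(\delta))},\\
J&=\frac{|x|^2}{\delta^2}+\frac{8(2n+1)}\delta\,j(d),\qquad j(r)=r-N\Psi(r)-\frac{r^2}{4\delta}.
\end{align*}
We have $\frac14\le j'\le1$ on $[0,\delta]$, and
\begin{align*}
L(d+N\Psi(d))&\ge(-2B+N/4)\Psi''(d)=0,\\
Lj(d)&\le B\Psi''(d)-\frac14\left(N\Psi''(d)+\frac1{2\delta}\right)\le-\frac1{8\delta}.
\end{align*}
Properties~(a)--(c) follow, with $\kappa=(K+N)\Psi'$ and with the constant $8(2n+1)$ in~(c).

(ii) Define $d$ by~\eqref{d} with $K=1$. Take a bounded domain that coincides with $\{d>0\}$ near the origin and has $C^2$ boundary away from the origin. It is of class $C^{1,\mu}$, since $|\nabla d(x)-\nabla d(0)|\le\mu(|x|)$ and $|\nabla^2d(x)|\le n\mu(|x|)/|x|$.

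Let $f$ solve the heat equation on $[0,1]\times M$ with initial value $0$ and boundary value $t\exp(-|x|^2)$. The function $z=t-f$ satisfies $Pz=1$ and $0\le z\le1$, and $z\le|x|^2$ on $\partial M$. For $t>0$, it vanishes only at the origin. So the maximal distance pairs are exactly the pairs $(t,0)$ with $t>0$.

With $r=|x|$, $A=\mu(r)/r$, and $c=1/(2n+8)$, put
\begin{align*}
\chi(r)=\exp\left(-c\int_r^1\frac{\mu(q)}q\,dq\right).
\end{align*}
Near the origin in $M^\circ$, we have $\chi'=cA\chi$, $\Delta\chi\le ncA\chi/r$, $\Delta d\le-A$, $|\nabla d|\le2$, and $0<d\le r$. Thus
\begin{align*}
\Delta(\chi d)\le(-1+4c+nc)A\chi=-\tfrac12A\chi.
\end{align*}
As $r\to0$, the divergence of the integral gives $\chi\to0$ and $A\to\infty$. Since $\mu(q)/q\le\min\{A,1/q\}$ for $q\ge r$, we have $\chi\ge\exp(-c)A^{-c}$ once $A\ge1$. So $A\chi\to\infty$.

Consequently, $\Delta(\chi d+|x|^2)\le-1$ in $M^\circ\cap\{|x|<\delta\}$ for a small $\delta<1$. The maximum principle gives
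\begin{align*}
0\le z\le\delta^{-2}(\chi d+|x|^2)=o(|x|)
\end{align*}
there. Hence $\partial_\nu f(t,0)=0$ for all $t$.
\end{proof}

\end{document}
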